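\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\id}{I}
\newcommand{\ii}{{\rm i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}
\begin{frontmatter}
\title{A trilinear trace bound, and the best constants for Schatten norms of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert (Lin.\ Alg.\ Appl.\ \textbf{432} (2010) 1126--1143) asked for the smallest constant
$c_{p,q,r}$ in the Schatten norm inequality $\|XY-YX\|_p\le c_{p,q,r}\|X\|_q\|Y\|_r$, and found it for $p=q=2$.
Wenzel and Audenaert then found it for all admissible indices outside the octant $p>2$, $q<2$, $r<2$.
We determine the constant throughout that octant, for complex matrices of every size, which completes
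the solution of the problem. The constant is attained by real $2\times2$ matrices. For example,
$c_{3,3/2,3/2}=4/3$.

The result follows from a one-parameter family of sharp bounds on $\trace X[Y,Z]$ that refines the
B\"ottcher--Wenzel inequality. We prove these bounds by showing that every extremal triple of matrices
is supported on a common two-dimensional subspace.
\end{abstract}
\end{frontmatter}

\section{Determinant bounds for three complex vectors\label{sec:det}}

Hadamard's inequality bounds the determinant of three vectors in $\C^3$ by the product of their
Euclidean lengths, with equality for orthogonal bases. A complex vector $x$ has a second quadratic
invariant besides $|x|^2$, namely $x^Tx$. If this invariant is small for all three vectors, they cannot be
orthogonal, and Hadamard's bound can be improved. The reason is the following case of a theorem of
Thompson \cite{thompson}.

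\begin{lemma}[Thompson]\label{lem:thompson}
Let $S$ be a complex symmetric $3\times3$ matrix with singular values $s_1\ge s_2\ge s_3$. Then
$|S_{11}|+|S_{22}|+|S_{33}|\ge s_2+s_3-s_1$.
\end{lemma}
\textit{Proof.}
Let $S'$ be $S$ with its diagonal replaced by zeroes, and let $s_1'\ge s_2'\ge s_3'$ be its singular values.
The three equations $\phi_j+\phi_k=-\arg S_{jk}$, $j<k$, have a real solution. Hence $DS'D$ is real for some
diagonal unitary $D$. This matrix is symmetric and traceless, so its eigenvalues are real and sum to zero.
It follows that $s_1'=s_2'+s_3'$. By Mirsky's inequality for the trace norm \cite{bhatia},
\[
s_2+s_3-s_1\le\sum_j|s_j-s_j'|\le\|S-S'\|_1=\sum_j|S_{jj}|. \qquad\qed
\]

Throughout the paper we write
\[
f(\kappa)=(1+\kappa)^2(1-\kappa),\qquad 0\le\kappa\le1/3 .
\]
On this interval $f$ increases from $1$ to $32/27$.

\begin{lemma}\label{lem:det}
For $x_1,x_2,x_3\in\C^3$ and $0\le\kappa\le1/3$,
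\[
f(\kappa)\,|\det(x_1,x_2,x_3)|^2\le\prod_{j=1}^3\left(|x_j|^2+\kappa|x_j^Tx_j|\right).
\]
\end{lemma}
\textit{Proof.}
By homogeneity we may assume that each factor on the right equals $1$.
Let $V$ have columns $x_j$, and let $s_1\ge s_2\ge s_3$ be the singular values of $S=V^TV$.
Then $S_{jj}=x_j^Tx_j$, $s_1s_2s_3=|\det V|^2$ and $s_1+s_2+s_3\le\|V\|_2^2=\sum_j|x_j|^2$.
Lemma \ref{lem:thompson} and the arithmetic-geometric mean inequality give
\[
3\ge(1-\kappa)s_1+(1+\kappa)s_2+(1+\kappa)s_3\ge3\left(f(\kappa)|\det V|^2\right)^{1/3}.\qquad\qed
\]

The aim of this paper is to carry Lemma \ref{lem:det} over to matrices, with $\trace X[Y,Z]$ in the role of
the determinant. For $2\times2$ matrices this is a change of coordinates (section \ref{sec:two}).
The main work is to show that the same bound holds in every dimension (section \ref{sec:general}).
Our motivation is the problem of the best constants in Schatten norm bounds for commutators. We describe
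that problem and state its solution in section \ref{sec:comm}, and derive the solution from the matrix bound in
section \ref{sec:appl}.

\section{Notations\label{sec:not}}

Matrices are complex unless stated otherwise. We write $\sigma_1(X)\ge\sigma_2(X)\ge\ldots$ for the singular
values of $X$, and $\lambda_1(H)\ge\lambda_2(H)\ge\ldots$ for the eigenvalues of a Hermitian matrix $H$.
The Schatten $p$-norm $\|X\|_p$, $1\le p\le\infty$, is the $\ell_p$ norm of the vector of singular values.
Its dual is the Schatten $p'$-norm, where $1/p+1/p'=1$. The order $H\le H'$ means that $H'-H$ is positive
semidefinite, and $\prec$ denotes majorisation, the shorter vector being padded with zeroes.
We use Weyl's inequality in the form $\lambda_3(H+H')\le\lambda_3(H)+\lambda_1(H')$.
The symbol $\epsilon_{ijk}$ is the sign of the permutation $(i,j,k)$, and is zero if two indices agree.

For $n\times n$ matrices, $n\ge2$, we put $[X,Y]=XY-YX$ and
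\[
\tau(X,Y,Z)=\trace X[Y,Z].
\]
The form $\tau$ is trilinear and alternating. Finally, we define
\[
N_\kappa(X)=\left(\|X\|_2^2+2\kappa\,\sigma_1(X)\sigma_2(X)\right)^{1/2}.
\]
For $\kappa=0$, and for matrices of rank one, this is the Frobenius norm.

\section{Commutator bounds\label{sec:comm}}

B\"ottcher and Wenzel \cite{BW} proved that all complex square matrices satisfy
\begin{equation}\label{eq:BW}
\|[X,Y]\|_2\le\sqrt2\,\|X\|_2\|Y\|_2 .
\end{equation}
The real case had been obtained by Vong and Jin \cite{VJ} and by Lu \cite{Lu}.
Using a matrix version of the variance, Audenaert \cite{Aud} sharpened (\ref{eq:BW}) to
\begin{equation}\label{eq:Aud}
\|[X,Y]\|_2\le\sqrt2\,\|X\|_2\left(\sigma_1(Y)^2+\sigma_2(Y)^2\right)^{1/2}.
\end{equation}
From this he deduced the case $p=q=2$ of the following problem, posed in the same paper.

\begin{problem}[Audenaert]\label{prob}
For $1\le p,q,r\le\infty$ with $1/p\le1/q+1/r$, find the smallest constant $c_{p,q,r}$ such that
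$\|[X,Y]\|_p\le c_{p,q,r}\|X\|_q\|Y\|_r$ for square matrices of all sizes.
\end{problem}

Without the condition on the indices no such constant exists.
By complex interpolation, Wenzel and Audenaert \cite{WA} showed that
\begin{equation}\label{eq:WA}
c_{p,q,r}=\max\left\{2^{1/p},\,2^{1-1/q},\,2^{1-1/r},\,2^{1+1/p-1/q-1/r}\right\}
\end{equation}
for all admissible indices outside the octant $p>2$, $q<2$, $r<2$.
They also found the corner value $c_{\infty,1,1}=\sqrt{27}/4$, which does not follow (\ref{eq:WA}).

The later work on this octant that we know of concerns two special situations. One is the boundary of the
octant, where one of the matrices can be taken to have rank one \cite{CL,wenzel,CAJ}.
The other is that of real $2\times2$ matrices \cite{CLiang}.
Recent extensions of (\ref{eq:BW}) go in other directions, such as weighted norms \cite{suzuki} and
simple Lie algebras \cite{fox}. Of all these results, our proofs use only (\ref{eq:BW}).

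For $1\le a\le2$, define
\begin{equation}\label{eq:K}
K_a(\kappa)=\max_{0\le t\le1}\frac{1+t^2+2\kappa t}{(1+t^a)^{2/a}} .
\end{equation}
In particular, $K_1(\kappa)=1$ and $K_2(\kappa)=1+\kappa$ for $0\le\kappa\le1/3$.
Together with (\ref{eq:WA}), our main theorem solves Problem \ref{prob} for all indices.

\begin{theorem}\label{th:main}
For $2\le p\le\infty$ and $1\le q,r\le2$,
\begin{equation}\label{eq:main}
c_{p,q,r}^2=\min_{0\le\kappa\le1/3}\frac{2\,K_{p'}(\kappa)\,K_q(\kappa)\,K_r(\kappa)}{(1+\kappa)^2(1-\kappa)} .
\end{equation}
The constant is attained by real traceless $2\times2$ matrices. It is therefore the best constant in
every dimension $n\ge2$, for real as well as for complex matrices.
\end{theorem}

By duality, $c_{p,q,r}$ is the best constant in $|\tau(Z,X,Y)|\le c\,\|Z\|_{p'}\|X\|_q\|Y\|_r$.
In Theorem \ref{th:main} all three indices $p',q,r$ lie in $[1,2]$. The whole of this cube is governed by a
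single family of inequalities.

\begin{theorem}\label{th:trace}
For all complex $n\times n$ matrices $X,Y,Z$ and all $0\le\kappa\le1/3$,
\begin{equation}\label{eq:trace}
|\trace X[Y,Z]|^2\le\frac{2}{(1+\kappa)^2(1-\kappa)}\,N_\kappa(X)^2N_\kappa(Y)^2N_\kappa(Z)^2 .
\end{equation}
The inequality is sharp for every $\kappa$ in this range.
\end{theorem}

At $\kappa=0$ this is (\ref{eq:BW}). At $\kappa=1/3$ it gives $c_{\infty,1,1}\le\sqrt{27}/4$.

\section{Trace bounds for $2\times2$ matrices\label{sec:two}}

Every $2\times2$ matrix can be written as
\begin{equation}\label{eq:pauli}
X=\frac1{\sqrt2}\begin{pmatrix}\omega+\zeta&\xi-\ii\eta\\ \xi+\ii\eta&\omega-\zeta\end{pmatrix},
\qquad \omega\in\C,\quad x=(\xi,\eta,\zeta)\in\C^3 .
\end{equation}
Then $\|X\|_2^2=|\omega|^2+|x|^2$ and $2\sigma_1(X)\sigma_2(X)=2|\det X|=|\omega^2-x^Tx|$.
For three such matrices, the commutation relations of the Pauli matrices give
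\begin{equation}\label{eq:taudet}
\tau(X_1,X_2,X_3)=\ii\sqrt2\,\det(x_1,x_2,x_3).
\end{equation}

\begin{lemma}\label{lem:two}
Inequality (\ref{eq:trace}) holds for $n=2$.
\end{lemma}
\textit{Proof.}
Since $\kappa\le1$, the triangle inequality gives $N_\kappa(X)^2\ge|x|^2+\kappa|x^Tx|$.
Now combine (\ref{eq:taudet}) with Lemma \ref{lem:det}. \qed

We will need a large supply of triples that give equality.

\begin{lemma}\label{lem:equal}
Let $0\le\kappa\le1/3$ and $\alpha_1,\alpha_2,\alpha_3\in[0,1]$ satisfy
\begin{equation}\label{eq:balance}
\sum_{j=1}^3\frac{\alpha_j}{1+\kappa\alpha_j}=\frac{1-3\kappa}{1-\kappa^2}.
\end{equation}
Then there are real traceless $2\times2$ matrices $X_1,X_2,X_3$, with $\|X_j\|_2=1$ and
$2\sigma_1(X_j)\sigma_2(X_j)=\alpha_j$, that give equality in (\ref{eq:trace}).
\end{lemma}
\textit{Proof.}
Put $\gamma_j=1+\kappa\alpha_j$, and define $w_j\ge0$ by
\[
w_j^2=\frac{(1-\kappa)(1-\alpha_j)}{2\gamma_j},\qquad\mbox{so that}\qquad
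1-w_j^2=\frac{(1+\kappa)(1+\alpha_j)}{2\gamma_j}.
\]
As $(1-\alpha_j)/\gamma_j=1-(1+\kappa)\alpha_j/\gamma_j$, condition (\ref{eq:balance}) says that $\sum_jw_j^2=1$.
Hence there is a real orthogonal $3\times3$ matrix with rows $(u_j,w_j,v_j)$.
Define $X_j$ by (\ref{eq:pauli}), with $\omega=0$ and
\[
x_j=\sqrt{\gamma_j}\left(\frac{u_j}{\sqrt{1+\kappa}},\ \frac{\ii w_j}{\sqrt{1-\kappa}},\ \frac{v_j}{\sqrt{1+\kappa}}\right).
\]
These matrices are real and traceless. Their coordinates satisfy $\xi^2+\zeta^2=(1+\alpha_j)/2$ and
$\eta^2=-(1-\alpha_j)/2$. Thus $|x_j|^2=1$, $x_j^Tx_j=\alpha_j$ and $N_\kappa(X_j)^2=\gamma_j$.
By (\ref{eq:taudet}), $|\tau(X_1,X_2,X_3)|^2=2\gamma_1\gamma_2\gamma_3/f(\kappa)$. \qed

The right-hand side of (\ref{eq:balance}) lies between $0$ and $1/(1+\kappa)$. So for every $\kappa$ there is a
solution with $\alpha_2=\alpha_3=0$, which proves the sharpness claimed in Theorem \ref{th:trace}.
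The choice $\kappa=1/3$, $\alpha_1=\alpha_2=\alpha_3=0$ gives three matrices of rank one and unit norm with
\begin{equation}\label{eq:rankone}
|\tau(X_1,X_2,X_3)|^2=27/16 .
\end{equation}

\section{Trace bounds for general matrices\label{sec:general}}

Fix $n\ge3$ and $0\le\kappa\le1/3$. Let $\mu$ be the maximum of $|\tau|$ over triples of $n\times n$ matrices with
$N_\kappa(X_j)=1$ for $j=1,2,3$. It exists by compactness. We call a triple \emph{extremal} if
$N_\kappa(X_j)=1$ for each $j$ and $\tau(X_1,X_2,X_3)=\mu$. Padding the triple of (\ref{eq:rankone}) with zeroes shows that
\begin{equation}\label{eq:mu}
\mu^2\ge27/16 .
\end{equation}
Theorem \ref{th:trace} will follow from Lemma \ref{lem:two} and the next statement.

\begin{theorem}\label{th:support}
For every extremal triple there is a unitary $U$ such that all three matrices $U^*X_jU$ vanish outside their
upper left $2\times2$ blocks.
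\end{theorem}

The idea is to attach to the triple a $3n\times3n$ matrix that has one singular value of size at least $\mu$ for each
dimension that the triple occupies. We then show that this matrix cannot have three such singular values.

For a triple $A=(A_1,A_2,A_3)$ of $m\times n$ matrices we use the positive semidefinite matrices
\[
L(A)=\sum_jA_j^*A_j,\qquad R(A)=\sum_jA_jA_j^*,\qquad G(A)=\left(\trace A_j^*A_k\right)_{j,k=1}^3 .
\]
All three have trace $\sum_j\|A_j\|_2^2$. We also write $a_{bc}\in\C^3$ for the vector formed by the $(b,c)$ entries
of $A_1,A_2,A_3$.

\subsection{Extremal triples}

Critical points of $\tau$ with respect to Frobenius-type norms have been studied by Fox \cite{fox}.
For $N_\kappa$ we need the following first order condition.

\begin{lemma}\label{lem:M}
Let $X=(X_1,X_2,X_3)$ be extremal, and put
\[
M=\frac1\mu\sum_{i,j,k}\epsilon_{ijk}X_iX_jX_k .
\]
Then $M$ is Hermitian, $\trace M=3$, $M\ge L(X)$ and $M\ge R(X)$.
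\end{lemma}
\textit{Proof.}
Let $W_1=[X_2,X_3]$, $W_2=[X_3,X_1]$ and $W_3=[X_1,X_2]$. Expanding the products gives
\begin{equation}\label{eq:M}
\mu M=\sum_jW_jX_j=\sum_jX_jW_j .
\end{equation}
For each $j$ we have $\trace X_jW_j=\mu$, so $\trace M=3$. By the definition of $\mu$,
\begin{equation}\label{eq:dual}
|\trace YW_j|\le\mu N_\kappa(Y)\qquad\mbox{for all }Y .
\end{equation}
Taking $Y=X_jU$ and maximising over unitary $U$ gives $\|W_jX_j\|_1\le\mu=\trace W_jX_j$.
Hence $W_jX_j$ is positive semidefinite.

Next take $Y=X_j(\id-\varepsilon\psi\psi^*)$, with $\psi$ a unit vector and $0<\varepsilon<1$.
The singular values of $Y$ do not exceed those of $X_j$, and
$\|Y\|_2^2=\|X_j\|_2^2-(2\varepsilon-\varepsilon^2)|X_j\psi|^2$.
Therefore $N_\kappa(Y)^2\le1-(2\varepsilon-\varepsilon^2)|X_j\psi|^2$, and (\ref{eq:dual}) yields
\[
\mu-\varepsilon\,\psi^*W_jX_j\psi\le\mu\left(1-(\varepsilon-\varepsilon^2/2)|X_j\psi|^2\right).
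\]
Letting $\varepsilon\to0$ we obtain $W_jX_j\ge\mu X_j^*X_j$.
The same two steps, with $Y=UX_j$ and $Y=(\id-\varepsilon\psi\psi^*)X_j$, give $X_jW_j\ge\mu X_jX_j^*$.
Summing over $j$ and using (\ref{eq:M}) completes the proof. \qed

\begin{lemma}\label{lem:apriori}
For an extremal triple $X$ we have $\lambda_1(M)<1.725$ and $\lambda_3(G(X))>1/2$.
\end{lemma}
\textit{Proof.}
Note that $\sum_j\|X_j\|_2^2\le3$, because $\|X_j\|_2\le N_\kappa(X_j)$.
After a common unitary conjugation we may assume $M_{11}=\lambda_1(M)$. In terms of the entry vectors $x_{bc}$ of $X$,
\[
\mu\lambda_1(M)=\sum_{b,c}\det(x_{1b},x_{bc},x_{c1}).
\]
Define non-negative numbers $a,\beta,\gamma,d$ by
\[
a=|x_{11}|,\quad\beta^2=\sum_{b>1}|x_{1b}|^2,\quad\gamma^2=\sum_{c>1}|x_{c1}|^2,\quad d^2=\sum_{b,c>1}|x_{bc}|^2 .
\]
The term $b=c=1$ vanishes. By the Hadamard and Cauchy--Schwarz inequalities, the terms with $b=1<c$ contribute at
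most $a\beta\gamma$ in modulus, and so do those with $c=1<b$. The terms with $b,c>1$ contribute at most $d\beta\gamma$.
With $h=a^2+d^2$ we have $\beta^2+\gamma^2\le3-h$, and so
\[
\mu\lambda_1(M)\le(2a+d)\beta\gamma\le\sqrt{5h}\;\frac{3-h}2\le\sqrt5 .
\]
By (\ref{eq:mu}), $\lambda_1(M)\le\sqrt{80/27}<1.725$.

For the second claim, write $X_j=\sum_kT_{kj}F_k$, where $F_1,F_2,F_3$ are orthonormal in the Frobenius inner product.
Then $G(X)=T^*T$. Since $\tau$ is alternating, $\mu=\det T\cdot\tau(F_1,F_2,F_3)$, and
$|\tau(F_1,F_2,F_3)|\le\sqrt2$ by (\ref{eq:BW}). Hence $\det G(X)\ge\mu^2/2\ge27/32$.
On the other hand, $\trace G(X)\le3$, so $g=\lambda_3(G(X))$ satisfies $\det G(X)\le g(3-g)^2/4$.
For $g\le1/2$ this is at most $25/32$. Thus $g>1/2$. \qed

\subsection{Singular values of a block matrix}

For a triple $A$ of $m\times n$ matrices, let
\[
E(A)=\Big(\sum_j\epsilon_{ijk}A_j\Big)_{i,k=1}^3=
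\begin{pmatrix}0&-A_3&A_2\\ A_3&0&-A_1\\ -A_2&A_1&0\end{pmatrix}.
\]
In the study of tensor rank this matrix is known as a Koszul flattening \cite{LO}.
Here we need bounds on its singular values.

\begin{lemma}\label{lem:E}
Write $E,L,R,G$ for $E(A),L(A),R(A),G(A)$. Then
\begin{enumerate}
\item[(a)] $\|E\|_\infty^2\le\trace R$;
\item[(b)] $\|E\|_4^4=\trace L^2+\trace R^2$;
\item[(c)] if $m=2$ and $n\ge3$, then $\sigma_3(E)^2\le\lambda_1(R)+\lambda_3(L)-\lambda_3(G)$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
(a) Up to a reordering of coordinates, $E$ maps $(y_c)_{c=1}^n$, with $y_c\in\C^3$, to
$(\sum_ca_{bc}\times y_c)_{b=1}^m$. The complex bilinear cross product satisfies $|a\times y|\le|a||y|$.
By Cauchy--Schwarz, the squared length of the image is at most $\sum_{b,c}|a_{bc}|^2\sum_c|y_c|^2$.

(b) The $(i,k)$ block of $EE^*$ is
\begin{equation}\label{eq:EE}
(EE^*)_{ik}=\delta_{ik}R-A_kA_i^* .
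\end{equation}
Summing the squared Frobenius norms of these blocks gives
\[
\|E\|_4^4=3\trace R^2-2\trace R^2+\sum_{i,k}\trace A_i^*A_iA_k^*A_k=\trace R^2+\trace L^2 .
\]

(c) Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Every $2\times2$ matrix $B$ satisfies $B=(\trace B)\id_2-JB^TJ^T$. For $B=A_kA_i^*$ this reads
\[
A_kA_i^*=G_{ik}\id_2-(J\overline{A_i})(J\overline{A_k})^* .
\]
Let $H$ be the $6\times n$ block column with blocks $J\overline{A_1},J\overline{A_2},J\overline{A_3}$.
Then (\ref{eq:EE}) becomes
\[
EE^*=\left(\id_3\otimes R-G\otimes\id_2\right)+HH^* .
\]
The largest eigenvalue of the bracketed term is $\lambda_1(R)-\lambda_3(G)$.
Since $H^*H=\overline L$, we have $\lambda_3(HH^*)=\lambda_3(L)$. Now apply Weyl's inequality. \qed

\subsection{Proof of Theorems \ref{th:support} and \ref{th:trace}}

Let $X$ be extremal. After a common unitary conjugation, $M$ is diagonal, with entries $m_1\ge m_2\ge\ldots\ge m_n\ge0$.
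If $m_3=0$, the inequalities $L(X)\le M$ and $R(X)\le M$ show that every $X_j$ vanishes outside its first two
columns and its first two rows, as claimed. We suppose that $m_3>0$ and derive a contradiction.

Let $\mathcal R=(X_1\ X_2\ X_3)$, and let $\mathcal C$ be the block column with the same three blocks. Then
\[
\mu M=\mathcal R\,E(X)\,\mathcal C,\qquad \mathcal R\mathcal R^*=R(X)\le M,\qquad \mathcal C^*\mathcal C=L(X)\le M .
\]
Let $D$ be the Moore--Penrose inverse of $M^{1/2}$. Both $D\mathcal R$ and $\mathcal CD$ are contractions, and
$(D\mathcal R)E(X)(\mathcal CD)$ is $\mu$ times the orthogonal projection onto the range of $M$.
This projection has rank at least $3$. Therefore
\begin{equation}\label{eq:lower}
\sigma_3(E(X))^2\ge\mu^2\ge27/16=1.6875 .
\end{equation}

We first deduce that $\delta=m_3+\cdots+m_n$ is small.
Since $0\le L(X)\le M$, we have $\trace L(X)^2\le\trace M^2$, and likewise for $R(X)$.
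By Lemma \ref{lem:E}(b) and (\ref{eq:lower}),
\[
\trace M^2\ge\frac12\|E(X)\|_4^4\ge\frac32\left(\frac{27}{16}\right)^2=\frac{2187}{512}>4.27 .
\]
Recall that $\trace M=3$ and $m_1<1.725$. If $\delta\ge0.15$, then $m_1+m_2\le2.85$, so
$(m_1,\ldots,m_n)\prec(1.725,\,1.125,\,0.15)$. This would give
\[
\trace M^2\le1.725^2+1.125^2+0.15^2=4.26375 .
\]
Hence $\delta<0.15$.

Now let $A_j$ consist of the first two rows of $X_j$, and $B_j$ of the remaining rows.
The matrices $R(A)$ and $R(B)$ are the two diagonal blocks of $R(X)\le M$. Thus
\[
\lambda_1(R(A))\le m_1,\qquad \trace G(B)=\trace R(B)\le\delta .
\]
Moreover, $L(A)\le L(X)\le M$ and $G(A)=G(X)-G(B)$. With Lemma \ref{lem:apriori} this gives
\[
\lambda_3(L(A))\le m_3\le\delta,\qquad\lambda_3(G(A))>1/2-\delta .
\]
The rows of $E(X)$ are those of $E(A)$ together with those of $E(B)$. Hence
$E(X)^*E(X)=E(A)^*E(A)+E(B)^*E(B)$. By Weyl's inequality and Lemma \ref{lem:E}(a),(c),
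\begin{align*}
\sigma_3(E(X))^2&\le\sigma_3(E(A))^2+\|E(B)\|_\infty^2\\
&<m_1+3\delta-1/2\\
&<1.725+0.45-0.5=1.675 .
\end{align*}
This contradicts (\ref{eq:lower}), and Theorem \ref{th:support} is proved.

Passing to the $2\times2$ blocks of an extremal triple changes neither $\tau$ nor $N_\kappa$.
So Lemma \ref{lem:two} gives $\mu^2\le2/f(\kappa)$, which is (\ref{eq:trace}). \qed

\subsection{Comparison with $2\times2$ matrices}

The parameter $\kappa$ can be eliminated from Theorem \ref{th:trace}, at the price of a less explicit statement.
Write $\sigma(X)^2$ for the vector of squared singular values of $X$.

\begin{corollary}\label{cor:major}
For any non-zero $n\times n$ matrices $X_1,X_2,X_3$ there are real traceless $2\times2$ matrices $Y_1,Y_2,Y_3$ with
$\sigma(X_j)^2\prec\sigma(Y_j)^2$ for each $j$, and
\[
|\tau(X_1,X_2,X_3)|\le|\tau(Y_1,Y_2,Y_3)| .
\]
\end{corollary}
\textit{Proof.}
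Normalise to $\|X_j\|_2=1$, and put $\beta_j=2\sigma_1(X_j)\sigma_2(X_j)\le1$.
If $\sum_j\beta_j\ge1$, take $\kappa=0$ and $\alpha_j=\beta_j/\sum_k\beta_k$.
Otherwise take $\alpha_j=\beta_j$, and choose $\kappa\in[0,1/3]$ satisfying (\ref{eq:balance}), by the intermediate value theorem.
In both cases (\ref{eq:balance}) holds, $\alpha_j\le\beta_j$ and $\kappa\alpha_j=\kappa\beta_j$.

Let $Y_j$ be the matrices of Lemma \ref{lem:equal}. Then $N_\kappa(Y_j)=N_\kappa(X_j)$, and Theorem \ref{th:trace} gives the
inequality for $\tau$. Finally, $x=\sigma_1(X_j)^2$ and $y=\sigma_1(Y_j)^2\ge1/2$ satisfy
$y(1-y)=\alpha_j^2/4\le\beta_j^2/4\le x(1-x)$. Hence $x\le y$, which is the required majorisation. \qed

Consequently, the norm of $\tau$ is attained on real $2\times2$ matrices with respect to any three unitarily invariant norms
that are Schur-concave functions of $\sigma(X)^2$. The Schatten $a$-norms with $1\le a\le2$ are of this kind,
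and for them we now compute the value.

\subsection{Application to commutator bounds\label{sec:appl}}

\begin{lemma}\label{lem:K}
Let $1\le a\le2$ and $0\le\kappa\le1/3$.
\begin{enumerate}
\item[(a)] Every matrix satisfies $N_\kappa(X)^2\le K_a(\kappa)\|X\|_a^2$.
\item[(b)] For $a<2$, the maximum in (\ref{eq:K}) is attained at a unique point $t_a(\kappa)$.
This point depends continuously on $\kappa$, and $t_a(0)=0$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
(a) Write $\sigma_j=\sigma_j(X)$ and $K=K_a(\kappa)$. Since $K\ge1$ and $2/a\ge1$,
\[
N_\kappa(X)^2\le K(\sigma_1^a+\sigma_2^a)^{2/a}+\sum_{j\ge3}\sigma_j^2\le K\Big(\sum_j\sigma_j^a\Big)^{2/a}.
\]

(b) For $0<t<1$, the derivative of the quotient in (\ref{eq:K}) has the sign of
\[
(t+\kappa)(1+t^a)-t^{a-1}(1+t^2+2\kappa t)=(1-t^a)\left(\kappa-\varphi_a(t)\right),
\]
where, with $t=e^{-2s}$,
\begin{equation}\label{eq:phi}
\varphi_a(t)=\frac{t^{a-1}-t}{1-t^a}=\frac{\sinh((2-a)s)}{\sinh(as)}>0 .
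\end{equation}
If $a=1$, then $\varphi_a=1>\kappa$, and the only maximiser is $t=0$.
If $1<a<2$, then $0<2-a<a$. As $y\coth y$ is strictly increasing for $y>0$, the ratio in (\ref{eq:phi}) is strictly
decreasing in $s$, and so strictly increasing in $t$. The derivative therefore changes sign at most once, from positive to
negative, and the maximiser is unique. For $\kappa=0$ the derivative is negative, so $t_a(0)=0$.
Continuity follows from uniqueness and the compactness of $[0,1]$. \qed

\textit{Proof of Theorem \ref{th:main}.}
Put $(a_1,a_2,a_3)=(p',q,r)$, and let $F(\kappa)$ be the quotient in (\ref{eq:main}).
By Theorem \ref{th:trace} and Lemma \ref{lem:K}(a),
\begin{equation}\label{eq:F}
|\tau(X_1,X_2,X_3)|^2\le F(\kappa)\prod_j\|X_j\|_{a_j}^2
\end{equation}
for every $\kappa\in[0,1/3]$. Maximising over $X_1$ with $\|X_1\|_{p'}=1$ shows that $c_{p,q,r}^2\le\min F$.
It remains to find one value $\kappa_*$ and one triple of non-zero real traceless $2\times2$ matrices that give equality in (\ref{eq:F}).
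H\"older's inequality then yields
\[
\min F\le F(\kappa_*)\le\frac{\|[X_2,X_3]\|_p^2}{\|X_2\|_q^2\|X_3\|_r^2}\le c_{p,q,r}^2 .
\]

Suppose first that some $a_j$ equals $2$. Take $\kappa_*=0$, for which $F(0)=2$.
Apply Lemma \ref{lem:equal} with $\alpha_j=1$ for that index and $\alpha_k=0$ for the other two.
The other two matrices have rank one, so all three norms in (\ref{eq:F}) equal $1$, and equality holds.

Suppose now that all $a_j<2$. Put
\begin{equation}\label{eq:alpha}
\alpha_j(\kappa)=\frac{2t_j}{1+t_j^2},\qquad t_j=t_{a_j}(\kappa).
\end{equation}
With these values, both sides of (\ref{eq:balance}) are continuous in $\kappa$.
At $\kappa=0$ the left-hand side is $0$ and the right-hand side is $1$.
At $\kappa=1/3$ the left-hand side is non-negative and the right-hand side is $0$.
So (\ref{eq:balance}) holds at some $\kappa_*\in(0,1/3]$.

Lemma \ref{lem:equal} provides matrices $X_j$ that give equality in (\ref{eq:trace}) at $\kappa_*$.
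By (\ref{eq:alpha}), their singular values are proportional to $(1,t_j)$.
Hence they also give equality in Lemma \ref{lem:K}(a), and therefore in (\ref{eq:F}). \qed

The proof shows how to evaluate the constant. When $p',q,r<2$, any solution $\kappa_*$ of the scalar equation
(\ref{eq:balance}), with $\alpha_j$ given by (\ref{eq:alpha}), satisfies $c_{p,q,r}^2=F(\kappa_*)$.

\begin{corollary}
For $p>2$ and $1\le q,r<2$, the constant $c_{p,q,r}$ is strictly larger than the right-hand side of (\ref{eq:WA}).
Furthermore, $c_{3,3/2,3/2}=4/3$.
\end{corollary}
\textit{Proof.}
Taking $t=0$ and $t=1$ in (\ref{eq:K}) gives $K_a(\kappa)\ge1$ and $K_a(\kappa)\ge2^{1-2/a}(1+\kappa)$.
Thus $F(\kappa_*)\ge2^{2-2/a}/(1-\kappa_*^2)>2^{2-2/a}$ for each $a\in\{p',q,r\}$.
This deals with the first three terms of (\ref{eq:WA}). The fourth is smaller than the first, since $1/q+1/r>1$.

For $a=3/2$ we have $1/\varphi_a(t)=t^{1/2}+1+t^{-1/2}$. At $\kappa=1/5$ the maximiser therefore satisfies
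$t^{1/2}+t^{-1/2}=4$. It follows that $t+t^{-1}=14$ and $(t^{3/4}+t^{-3/4})^2=54$.
Hence $\alpha_j=1/7$, and both sides of (\ref{eq:balance}) equal $5/12$. So $\kappa_*=1/5$. Finally,
\[
K_{3/2}(1/5)^3=\frac{(14+2/5)^3}{54^2}=\frac{128}{125},\qquad f(1/5)=\frac{144}{125},
\]
which gives $F(1/5)=16/9$. \qed

\textbf{Remark.}
The bounds (\ref{eq:Aud}) and (\ref{eq:trace}) refine (\ref{eq:BW}) in different ways. The first gains when a matrix has more
than two non-zero singular values, and the second when all three matrices are close to rank one.
A common refinement would follow if one factor $N_\kappa^2$ in (\ref{eq:trace}) could be replaced by
$\sigma_1^2+\sigma_2^2+2\kappa\sigma_1\sigma_2$. We have neither proved nor disproved this.
It is not needed for Problem \ref{prob}.

\end{document}
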